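\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}[1][x]{\,\mathrm{d}#1}
\newcommand{\Harm}{\mathcal{H}}

\title{A short proof of the inclusion test for combined frequency-difference
and ultrasound modulated electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrical impedance tomography, an anomaly can be located by comparing
measurements at a non-zero frequency with ultrasound modulated DC measurements.
This is a theorem of Harrach, Lee and Ullrich. We give a short, self-contained
proof under the same assumptions and with the same bounds on the modulation
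strength. It rests on one inequality for the dissipated power and on the
singularity of a point source in free space.
\end{abstract}

\section{Introduction}

Electrical impedance tomography (EIT) seeks information about the interior of a
conducting body from currents and voltages on its surface. Often one only wants
to locate an anomaly $D$ in a homogeneous background. Many methods for this task
compare the data with a computed reference, and so they need an accurate model
of the body and the electrodes.

Harrach, Lee and Ullrich \cite{HLU} found a test that compares two measurements
with each other instead. One is taken at a non-zero frequency. The other is a DC
measurement during which focused ultrasound changes the conductivity in a region
$B$. Their main result \cite[Theorem~2.2]{HLU} says that, for continuous boundary
data and an explicit range of modulation strengths, a definiteness relation
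between the two holds exactly when $B\subseteq D$.

The purpose of this work is to simplify the proof. The original argument treats
four implications separately and has three ingredients. The first is a
monotonicity estimate for complex coefficients, whose weights are evaluated in
four identities \cite[Lemmas 2.1, 2.4, 2.5]{HLU}. The second is the existence of
localized potentials \cite[Theorem~3.6]{HU}, which is proved by comparing the
ranges of virtual measurement operators and by unique continuation from Cauchy
data. The third is a further range argument that transfers these potentials from
the homogeneous body to the body with the anomaly \cite[Lemma~3.7]{HU}.

Our main idea is to compare both measurements directly with the homogeneous
body, and to apply the currents of point sources placed outside it. The first
step leaves nothing to transfer. The second removes the boundary from the
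problem. If a region $B\not\subseteq D$ passed the test, we would obtain an
identity between two free-space potentials, only one of which is singular in
$B\setminus D$. The comparison comes from a one-line inequality for the
dissipated power, which also proves the other implication. The two signs of the
contrast differ only in the order of two coefficients and are treated together.
Apart from the weak formulation of the forward problem, we take for granted only
the Riesz representation theorem and the mean value property and analyticity of
harmonic functions.

The ideas that we use have the following sources. The measurement setup of
\cite{HLU} joins weighted frequency-difference EIT \cite{Seo} with ultrasound
modulated EIT \cite{ZW,Ammari}. Monotonicity estimates are due to Kang, Seo and
Sheen \cite{KSS} and Ikehata \cite{Ikehata}. Tests based on monotonicity were
proposed by Tamburrino and Rubinacci \cite{TR} and justified in \cite{HU} with
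the localized potentials of \cite{Gebauer}. The recent extensions to anisotropic
and complex inclusions by Garde, Johansson and Zacharopoulos \cite{GJZ1,GJZ2}
also rely on localized potentials. Comparison with the background potential is
familiar from the linearized methods in \cite{HS,HU,GJZ1,GJZ2}. The estimates in
our lemma~\ref{lemma:mono} are not new, as they also follow from
\cite[Lemma~2.1]{HLU}, and the two real coefficients in them occur in the
variational principles of Cherkaev and Gibiansky \cite{CG}.
Lemma~\ref{lemma:harmonic} is a weak form of Runge approximation, or a special
case of the existence of localized potentials. Its proof is the classical duality
argument, cf.\ \cite{Lax,Malgrange}, and can be read as a free-space version of
the dipole test in the factorization method \cite{Bruehl,Harrach}. Singular
solutions were applied to inclusions by Isakov \cite{Isakov}. Our contribution is
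the reduction of the theorem to these two elementary statements, both of which
are proved below.

Section~\ref{sec:cont} states and proves the theorem for continuous boundary
data. Section~\ref{sec:electrodes} obtains the result of \cite{HLU} for finitely
many electrodes from the same argument, and section~\ref{sec:conclusion}
discusses the scope of the proof.

\section{Continuous boundary data}\label{sec:cont}

\subsection{The setting}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with piecewise smooth
boundary and outer normal $\nu$. The regularity of $\partial\Omega$ enters only
through the trace theorem, the Poincar\'e inequality and Green's formula, which
underlie the forward problem. A subscript $\diamond$ marks spaces of complex
valued functions with zero mean on $\partial\Omega$.

We call $\gamma\in L^\infty(\Omega;\C)$ an \emph{admittivity} if $\Re(\gamma)$
has a positive essential infimum. A current $g\in L^2_\diamond(\partial\Omega)$
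then generates a unique potential $u_\gamma\in H^1_\diamond(\Omega)$ with
\begin{equation}\label{eq:weak}
\int_\Omega\gamma\nabla u_\gamma\cdot\overline{\nabla v}\dx
=\int_{\partial\Omega}g\,\overline v\dx[s]
\quad\text{for all }v\in H^1(\Omega).
\end{equation}
The measurements are modeled by the Neumann-to-Dirichlet operator
$\Lambda(\gamma):g\mapsto u_\gamma|_{\partial\Omega}$ on
$L^2_\diamond(\partial\Omega)$. It is self-adjoint when $\gamma$ is real.
Ultrasound focused on $B\subseteq\Omega$ multiplies the conductivity by
$1\pm\beta\chi_B$, where $\beta>0$ is the modulation strength and $\chi_B$ is the
characteristic function of $B$.

\subsection{Monotonicity results for the continuous case}

For a bounded operator $A$ we put $\Re(A):=\frac12(A+A^*)$, and we order
self-adjoint operators by their quadratic forms. To an admittivity $\gamma$ we
attach the two real admittivities
\[
\gamma^-:=\Re(\gamma),\qquad \gamma^+:=\frac{|\gamma|^2}{\Re(\gamma)}.
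\]
Both are equal to $\gamma$ wherever $\gamma$ is real. By \eqref{eq:weak}, the
quadratic form of $\Re(\Lambda(\gamma))$ is the dissipated power
\begin{equation}\label{eq:power}
P_\gamma(g):=\int_{\partial\Omega}\overline g\,\Re(\Lambda(\gamma))g\dx[s]
=\Re\int_{\partial\Omega}g\,\overline{u_\gamma}\dx[s]
=\int_\Omega\gamma^-|\nabla u_\gamma|^2\dx.
\end{equation}

Let $\Harm$ be the space of real valued functions that are harmonic in some
neighborhood of $\overline\Omega$. For $h\in\Harm$, Green's formula shows that
$\partial_\nu h\in L^2_\diamond(\partial\Omega)$ and that, up to an additive
constant, $h$ is the potential of this current for the admittivity $1$.

\begin{lemma}\label{lemma:mono}
Let $\gamma$ and $\tau$ be admittivities.
\begin{enumerate}[(a)]
\item If $\tau^+\leq\gamma^-$ a.e.\ in $\Omega$, then
$\Re(\Lambda(\gamma))\leq\Re(\Lambda(\tau))$.
\item For every $h\in\Harm$,
\[
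\int_\Omega(2-\gamma^+)|\nabla h|^2\dx\leq P_\gamma(\partial_\nu h)
\leq\int_\Omega\frac{1}{\gamma^-}|\nabla h|^2\dx.
\]
\end{enumerate}
\end{lemma}

We prove the lemma in subsection~\ref{subsec:proofs}.

\subsection{Detecting inclusions in the continuous case}\label{subsec:detect}

We make the assumptions of \cite{HLU}. The anomaly $D\subset\Omega$ is a closed
subset of $\R^n$ whose complement is connected. The complement may be taken in
$\Omega$ or in $\R^n$. We only need that $\R^n\setminus D$ is connected. This
holds whenever $\Omega\setminus D$ is connected, since the segment from a point
$y\notin D$ to a nearest point of $D$ passes through $\Omega\setminus D$ before it
meets $D$.

The admittivities at frequency zero and at a frequency $\omega>0$ are
\[
\gamma_0=\begin{cases}\sigma_\Omega&\text{in }\Omega\setminus D,\\
\sigma_D&\text{in }D,\end{cases}
\qquad
\gamma_\omega=\begin{cases}
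\sigma_\Omega+\im\omega\epsilon_\Omega&\text{in }\Omega\setminus D,\\
\sigma_D+\im\omega\epsilon_D&\text{in }D,\end{cases}
\]
where $\sigma_\Omega,\sigma_D,\epsilon_\Omega,\epsilon_D$ are positive constants.
The measurements at frequency $\omega$ are weighted with
$\alpha:=1+\im\omega\epsilon_\Omega/\sigma_\Omega$.

\begin{thm}[Harrach, Lee and Ullrich]\label{thm:main}
Let $c:=\epsilon_D\sigma_\Omega-\epsilon_\Omega\sigma_D\neq0$, let
$B\subseteq\Omega$ be open, and let
\[
0<\beta\leq\beta_0:=\begin{cases}
\dfrac{\omega^2|c|\,\epsilon_\Omega}
{\sigma_D(\sigma_\Omega^2+\omega^2\epsilon_\Omega^2)}&\text{if }c>0,\\[3ex]
\dfrac{\omega^2|c|\,\epsilon_D}
{\sigma_D(\sigma_D\sigma_\Omega+\omega^2\epsilon_D\epsilon_\Omega)}&\text{if }c<0.
\end{cases}
\]
\begin{enumerate}[(a)]
\item For $c>0$,
\[
B\subseteq D\quad\Longleftrightarrow\quad
\Re(\alpha\Lambda(\gamma_\omega))\leq\Lambda((1+\beta\chi_B)\gamma_0).
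\]
\item For $c<0$,
\[
B\subseteq D\quad\Longleftrightarrow\quad
\Re(\alpha\Lambda(\gamma_\omega))\geq\Lambda((1-\beta\chi_B)\gamma_0).
\]
\end{enumerate}
\end{thm}

\subsection{Proof of lemma~\ref{lemma:mono} and theorem~\ref{thm:main}}
\label{subsec:proofs}

We need one fact about harmonic functions.

\begin{lemma}\label{lemma:harmonic}
Let $D\subset\overline\Omega$ be compact with $\R^n\setminus D$ connected, and let
$U\subseteq\Omega\setminus D$ be an open ball. There is no constant $C$ such that
\[
\int_U|\nabla h|^2\dx\leq C\int_D|\nabla h|^2\dx\quad\text{for all }h\in\Harm.
\]
\end{lemma}

\begin{proof}
Suppose that there is, and let $z$ be the center of $U$. The mean value property
gives $|\partial_1h(z)|^2\leq|U|^{-1}\int_U|\nabla h|^2\dx$. Hence
$\nabla h|_D\mapsto\partial_1h(z)$ is a well-defined bounded linear functional on
a subspace of $L^2(D;\R^n)$. The Riesz theorem, applied in the closure of this
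subspace, yields $F\in L^2(D;\R^n)$ with
\[
\partial_1h(z)=\int_DF\cdot\nabla h\dx\quad\text{for all }h\in\Harm.
\]
Insert the potential of a point source at $y\notin\overline\Omega$, that is,
$h(x)=\log|x-y|$ for $n=2$ and $h(x)=|x-y|^{2-n}/(2-n)$ for $n\geq3$. Then
\begin{equation}\label{eq:source}
\frac{z_1-y_1}{|z-y|^n}=\int_DF(x)\cdot\frac{x-y}{|x-y|^n}\dx
\end{equation}
for all $y\in\R^n\setminus\overline\Omega$. As functions of $y$, the left side is
harmonic in $\R^n\setminus\{z\}$ and the right side is harmonic in
$\R^n\setminus D$. Since $n\geq2$, the open set $\R^n\setminus D$ stays connected
when $z$ is removed. By analyticity, \eqref{eq:source} therefore holds for all
$y\notin D\cup\{z\}$. Now take $y=z-te_1$ and let $t\downarrow0$. The left side is
$t^{1-n}\to\infty$, whereas the right side stays bounded because $z\notin D$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lemma:mono}]
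Let $u_\gamma$ and $u_\tau$ be generated by the same current $g$. We test the
equation \eqref{eq:weak} for $u_\tau$ with $v=u_\gamma$. By \eqref{eq:power},
\begin{equation}\label{eq:key}
P_\gamma(g)=\Re\int_\Omega\tau\nabla u_\tau\cdot\overline{\nabla u_\gamma}\dx
\leq\int_\Omega|\tau|\,|\nabla u_\tau|\,|\nabla u_\gamma|\dx.
\end{equation}
Since $|\tau|=\sqrt{\tau^-\tau^+}$ and $2ab\leq a^2+b^2$, it follows that
\begin{equation}\label{eq:key2}
2P_\gamma(g)\leq P_\tau(g)+\int_\Omega\tau^+|\nabla u_\gamma|^2\dx.
\end{equation}
If $\tau^+\leq\gamma^-$, the last integral is at most $P_\gamma(g)$, which proves
(a).

For (b), let $g=\partial_\nu h$. The lower bound is \eqref{eq:key2} with
$(1,\gamma)$ in place of $(\gamma,\tau)$. The upper bound follows from
\eqref{eq:key} with $\tau=1$:
\[
2P_\gamma(g)\leq2\int_\Omega|\nabla h|\,|\nabla u_\gamma|\dx
\leq P_\gamma(g)+\int_\Omega\frac{1}{\gamma^-}|\nabla h|^2\dx.\qedhere
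\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We first bring (a) and (b) into a common form. Put
$p:=\omega\epsilon_\Omega/\sigma_\Omega$ and $q:=\omega\epsilon_D/\sigma_D$. Then
$\alpha=1+\im p$ and $q-p=\omega c/(\sigma_\Omega\sigma_D)$, so that
\[
\beta_0=\frac{p(q-p)}{1+p^2}\quad\text{in case (a)},\qquad
\beta_0=\frac{q(p-q)}{1+pq}\quad\text{in case (b)}.
\]
Dividing $\gamma_0$ and $\gamma_\omega$ by $\sigma_\Omega$ preserves $p$ and $q$
and multiplies all measurements by $\sigma_\Omega$. We may thus assume that
$\sigma_\Omega=1$. The function $\kappa:=\gamma_\omega/\alpha$ then equals $1$ in
$\Omega\setminus D$, and in $D$ we have
\[
\kappa=\sigma_D\frac{1+\im q}{1+\im p},\qquad
\kappa^-=\sigma_D\frac{1+pq}{1+p^2},\qquad
\kappa^+=\sigma_D\frac{1+q^2}{1+pq}.
\]
So $\kappa$ is an admittivity, and
$\alpha\Lambda(\gamma_\omega)=\Lambda(\kappa)$ by \eqref{eq:weak}. The assumption
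$\beta\leq\beta_0$ says precisely that, in $D$,
\begin{equation}\label{eq:contrast}
(1+\beta)\gamma_0\leq\kappa^-\quad\text{in case (a)},\qquad
\kappa^+\leq(1-\beta)\gamma_0\quad\text{in case (b)}.
\end{equation}
Note that $\beta_0<1$ in case (b). We can therefore define two admittivities by
\[
(\gamma,\tau):=\begin{cases}
\bigl(\kappa,\ (1+\beta\chi_B)\gamma_0\bigr)&\text{in case (a)},\\
\bigl((1-\beta\chi_B)\gamma_0,\ \kappa\bigr)&\text{in case (b)}.
\end{cases}
\]
In both cases $\tau^+\leq\gamma^-$ in $D$ by \eqref{eq:contrast}, and the claim is
that $B\subseteq D$ is equivalent to
$\Re(\Lambda(\gamma))\leq\Re(\Lambda(\tau))$.

\begin{enumerate}[(i)]
\item Let $B\subseteq D$. Then $\gamma=\tau=1$ in $\Omega\setminus D$. Hence
$\tau^+\leq\gamma^-$ in all of $\Omega$, and lemma~\ref{lemma:mono}(a) gives
$\Re(\Lambda(\gamma))\leq\Re(\Lambda(\tau))$.

\item Let $\Re(\Lambda(\gamma))\leq\Re(\Lambda(\tau))$. By
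lemma~\ref{lemma:mono}(b), every $h\in\Harm$ satisfies
\[
0\leq P_\tau(\partial_\nu h)-P_\gamma(\partial_\nu h)
\leq\int_\Omega w\,|\nabla h|^2\dx,\qquad w:=\frac1{\tau^-}+\gamma^+-2.
\]
The weight $w$ is bounded. In $\Omega\setminus D$ it equals
$-\frac{\beta}{1+\beta}\chi_B$ in case (a) and $-\beta\chi_B$ in case (b). In
either case,
\[
\frac{\beta}{1+\beta}\int_{B\setminus D}|\nabla h|^2\dx
\leq\|w\|_{L^\infty(\Omega)}\int_D|\nabla h|^2\dx\quad\text{for all }h\in\Harm.
\]
By lemma~\ref{lemma:harmonic}, the open set $B\setminus D$ contains no ball. Thus
$B\subseteq D$.\qedhere
\end{enumerate}
\end{proof}

\section{Electrode measurements}\label{sec:electrodes}

\subsection{The setting}

In the shunt model, the currents enter through disjoint, perfectly conducting
electrodes $\mathcal E_1,\dots,\mathcal E_m\subset\partial\Omega$. Let
$H^1_{\mathcal E}(\Omega)$ consist of those $v\in H^1(\Omega)$ that are constant on
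each electrode and satisfy $\sum_l v|_{\mathcal E_l}=0$. Fix pairs of electrodes
$(j_r,k_r)$, $r=1,\dots,N$, and let
$Mv:=(v|_{\mathcal E_{j_r}}-v|_{\mathcal E_{k_r}})_{r=1}^N$ be the vector of
voltages across them. Driving the currents $g\in\C^N$ through these pairs
generates the potential $u_\gamma\in H^1_{\mathcal E}(\Omega)$ with
\begin{equation}\label{eq:shunt}
\int_\Omega\gamma\nabla u_\gamma\cdot\overline{\nabla v}\dx=g\cdot\overline{Mv}
\quad\text{for all }v\in H^1_{\mathcal E}(\Omega).
\end{equation}
The measurement matrix $R(\gamma)\in\C^{N\times N}$ is given by
$R(\gamma)g:=Mu_\gamma$.

\subsection{Detecting inclusions from electrode measurements}

One direction of theorem~\ref{thm:main} holds for any number of electrodes.

\begin{thm}[{\cite[Theorem~3.2]{HLU}}]\label{thm:electrode}
Under the assumptions of theorem~\ref{thm:main}, let $B\subseteq D$.
\begin{enumerate}[(a)]
\item For $c>0$, we have
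$\Re(\alpha R(\gamma_\omega))\leq R((1+\beta\chi_B)\gamma_0)$.
\item For $c<0$, we have
$\Re(\alpha R(\gamma_\omega))\geq R((1-\beta\chi_B)\gamma_0)$.
\end{enumerate}
\end{thm}

\subsection{Proof of theorem~\ref{thm:electrode}}

Put $P_\gamma(g):=g^*\Re(R(\gamma))g=\Re(g\cdot\overline{Mu_\gamma})$. By
\eqref{eq:shunt}, we again have
$P_\gamma(g)=\int_\Omega\gamma^-|\nabla u_\gamma|^2\dx$ and \eqref{eq:key}. Hence
\eqref{eq:key2} holds, and so does lemma~\ref{lemma:mono}(a) with $R$ in place of
$\Lambda$. Since $\alpha R(\gamma_\omega)=R(\kappa)$, step (i) in the proof of
theorem~\ref{thm:main} gives both assertions.\qed

\section{Conclusion and discussion}\label{sec:conclusion}

We have derived the inclusion test of \cite{HLU} from the power inequality
\eqref{eq:key} and the point source identity \eqref{eq:source}. The proof also
explains the two bounds on the modulation strength. They state that, inside the
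anomaly, the modulated DC conductivity stays below $\kappa^-$ or above
$\kappa^+$.

Steps (i) and (ii) use nothing about the admittivities $\gamma_0$ and $\kappa$ in
$D$ except that $\gamma_0$ is real and that \eqref{eq:contrast} holds almost
everywhere. Under this condition they also cover the spatially varying and
frequency dependent anomalies mentioned in \cite{HLU}. They further allow a
compact anomaly $D\subset\overline\Omega$ that touches the boundary, as long as
$\R^n\setminus D$ is connected.

The converse implication does rely on two hypotheses of the theorem: the
background is constant, and currents can be applied on the whole boundary. For
inhomogeneous backgrounds or partial boundary data, the localized potentials of
\cite{Gebauer,HU,GJZ1} remain the appropriate tool. Like \cite{HLU}, we prove no
converse for a finite number of electrodes.

\end{document}
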